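\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem 3.1}
\newtheorem*{thmB}{Theorem 5.3}
\newtheorem*{thmC}{Theorem 6.2}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\conv}{conv}

\title[Rigidity of products of simplices]{An elementary proof of the cohomological rigidity of products of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55Nxx, 52Bxx}

\begin{document}

\begin{abstract}
Choi, Panov and Suh proved that a product of simplices is determined
combinatorially by the cohomology ring of any quasitoric manifold over it.
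We deduce this directly from the generators and relations of the ring, by a
dimension count and a walk along the edges of the polytope. The proof uses no
Tor-modules, no regular sequences and no Cohen--Macaulay property. With one
further standard fact we also obtain short proofs of their rigidity theorems
for vertex cuts and for triangle-free polytopes.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quasitoric manifold}, in the sense of Davis and
Januszkiewicz~\cite{DJ}, is a closed $2n$-manifold $M$ with a locally standard
action of $(S^1)^n$ whose orbit space is a simple convex polytope $P$. One says
that $M$ lies \emph{over} $P$. The ring $H^*(M)$ is built from the combinatorics
of $P$, but some information is lost on the way.

\begin{example}[{\cite[Example 4.3]{MS}, \cite[Example 1.1]{CPS}}]
Blow up $\CP^2\times\CP^1$ twice in succession at fixed points of the torus.
The cohomology ring of the result is the same for all choices of the points,
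while three combinatorial types occur as the orbit polytope.
\end{example}

The polytopes for which nothing is lost were singled out in~\cite{MS,CPS}.
We write $\approx$ for combinatorial equivalence.

\begin{definition}
A simple polytope $P$ is \emph{(cohomologically) rigid} if some quasitoric
manifold lies over it and the following holds: for quasitoric manifolds $M$ over
$P$ and $N$ over any $Q$, an isomorphism of graded rings $H^*(M)\cong H^*(N)$
forces $P\approx Q$.
\end{definition}

Masuda and Panov~\cite{MP} showed that cubes are rigid. Our aim is a simpler
proof of the following extension, due to Choi, Panov and Suh
\cite[Theorem 5.3]{CPS}.

\begin{thmA}
The polytope $\Delta^{n_1}\times\dots\times\Delta^{n_t}$ is rigid for all
positive integers $n_1,\dots,n_t$.
\end{thmA}

The proof in \cite{CPS} first shows that $H^*(M)$ determines the Tor-algebra of
the Stanley--Reisner ring of $P$. This rests on the Cohen--Macaulay property and
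a change of rings. Products of simplices are then recognized as the polytopes
whose Stanley--Reisner ring is a complete intersection. Amelotte and
Briggs~\cite{AB} recover the theorem from a general result on products, starting
from the same Tor-algebra. There is also a route through rational homotopy
theory, since rational ellipticity forces the polytope to be a product of
simplices; see \cite{BBCG}, where the toric case is attributed to Gurvich,
and~\cite{Wi}.

The relations of $H^*(N)$ come from the missing faces of $Q$. Even if the proof
of \cite{CPS} is cut down to a count of missing faces, it needs to know that
none of these relations is redundant, and this is where the Cohen--Macaulay
property enters. We avoid the question. We select $t$ missing faces whose
relations generate all the others, and note that they must be disjoint because
$H^*(N)$ has finite dimension. These $t$ faces alone determine $Q$. The whole
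proof is contained in Sections~2 and~3.

The ingredients have familiar antecedents. The dimension count is a variant of
the fact that the generators of a monomial complete intersection are coprime,
which is used in \cite[Lemma 5.2]{CPS}. It is also well known that products of
simplices are the simple polytopes whose missing faces partition the set of
facets; see \cite[\S2]{YM}, and \cite[\S4]{Ba} for fans. Our contribution is to
make the count in the cohomology ring itself, and to use only the selected
missing faces.

Sections 4--6, which are not needed for Theorem 3.1, treat two companion results
\cite[Theorems 6.4 and 4.3]{CPS}. Let $\vc(P)$ be obtained from a product of
simplices $P$ by cutting off a vertex; by symmetry it does not matter which. A
polytope is \emph{triangle-free} if none of its $2$-faces is a triangle.

\begin{thmB}
The vertex cut of any product of simplices is rigid.
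\end{thmB}

\begin{thmC}
A triangle-free simple $n$-polytope with at most $2n+2$ facets is rigid.
\end{thmC}

For these two we do use the Cohen--Macaulay property, though not Tor-modules or
Hochster's formula. Like the original proof, our proof of Theorem~6.2 relies on
a classification by Blind and Blind. We do not revisit the higher bigraded Betti
numbers or the computations for $3$-polytopes in~\cite{CPS}.

\section{Rigidity and missing faces}

Let $P$ be a simple $n$-polytope with facets $F_1,\dots,F_m$. We identify a set
of facets with its set of indices. A \emph{missing face} of $P$ is a set of
facets that has empty intersection and is minimal with this property. It has at
least two elements. The missing faces of a product are those of its factors.
Thus $\prod_{i=1}^t\Delta^{n_i}$ has $m-n=t$, and it has $t$ missing faces, of
sizes $n_1+1,\dots,n_t+1$.

Put $A=\Q[x_1,\dots,x_m]$ and $x_S=\prod_{i\in S}x_i$. The Stanley--Reisner
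ideal $I_P\subset A$ is generated by the $x_S$ with $S$ a missing face. We halve
all cohomological degrees, so that $\deg x_i=1$. The only result from toric
topology needed for Theorem~3.1 is the following presentation.

\begin{theorem}[{\cite[Theorem 4.14]{DJ}}]\label{DJ}
If $M$ is a quasitoric manifold over $P$, then $H^*(M;\Q)\cong A/(I_P+J)$ as
graded algebras, where $J$ is generated by $n$ linearly independent linear forms
$\theta_1,\dots,\theta_n$.
\end{theorem}

Since $I_P$ contains no nonzero linear form, $R=A/J$ is the symmetric algebra of
$H^2(M;\Q)$. It is a polynomial ring in $m-n$ variables. Let $\mm$ be its ideal
of polynomials without constant term, and let $I_M$ be the kernel of the
multiplication map $R\to H^*(M;\Q)$. \emph{The pair $(R,I_M)$ depends only on the
graded ring $H^*(M;\Q)$.} If $y_i\in R$ is the image of $x_i$ and
$y_S=\prod_{i\in S}y_i$, then Theorem~\ref{DJ} says that
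\begin{equation}\label{rel}
 I_M=(\,y_S : S\text{ is a missing face of }P\,).
\end{equation}

We shall recognize products of simplices as follows.

\begin{lemma}\label{walk}
Let $Q$ be a simple $n$-polytope with $n+t$ facets. If $Q$ has $t$ pairwise
disjoint missing faces $S_1,\dots,S_t$, then
$Q\approx\prod_{i=1}^t\Delta^{|S_i|-1}$.
\end{lemma}

\begin{proof}
For a vertex $v$, let $T(v)$ be the set of the $t$ facets not containing $v$.
It meets every $S_i$, so it is a \emph{transversal}: it consists of exactly one
element of each $S_i$. Every facet belongs to some $T(v)$, so the $S_i$
partition the set of facets.

Let $a\in T(v)\cap S_i$ and $b\in S_i\setminus\{a\}$. Then $v\in F_b$. Follow the
edge at $v$ that leaves $F_b$ to its other end $w$. The set $T(w)$ arises from
$T(v)$ by adding $b$ and removing one element. That element is $a$, because
$T(w)$ is a transversal. Repeating such exchanges, we see that every transversal
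is $T(v)$ for some vertex $v$. Hence $Q$ has the same vertex--facet incidences
as $\prod_i\Delta^{|S_i|-1}$.
\end{proof}

\section{Rigidity of products of simplices}

Recall that homogeneous elements of a homogeneous ideal $I\subset R$ generate
$I$ as soon as their classes span the vector space $I/\mm I$. This is the graded
Nakayama lemma, and it follows at once by induction on the degree.

\begin{theorem}\label{main}
The polytope $P=\Delta^{n_1}\times\dots\times\Delta^{n_t}$ is rigid for all
positive integers $n_1,\dots,n_t$.
\end{theorem}

\begin{proof}
The manifold $\prod_i\CP^{n_i}$ lies over $P$. Let $M$ be any quasitoric manifold
over $P$, and let $N$ be one over $Q$ with $H^*(M;\Q)\cong H^*(N;\Q)$. The
isomorphism identifies $I_M$ and $I_N$ with one ideal $I$ in a polynomial ring
$R$ in $t$ variables. In particular $Q$ has $\dim Q+t$ facets.

By \eqref{rel} for $P$, the ideal $I$ is generated by forms $f_1,\dots,f_t$ with
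$\deg f_i=n_i+1$. By \eqref{rel} for $Q$, we can choose missing faces
$S_1,\dots,S_r$ of $Q$ such that $y_{S_1},\dots,y_{S_r}$ give a basis of
$I/\mm I$. These products generate $I$, and $r\le t$.

We claim that $r=t$ and that the $S_i$ are pairwise disjoint. Otherwise some set
$T$ of at most $t-1$ facets meets every $S_i$, and so $I\subset(y_j:j\in T)$.
Then the finite-dimensional algebra $R/I=H^*(N;\Q)$ maps onto
$R/(y_j:j\in T)$, which is a polynomial ring in at least one variable. This is
impossible.

As $r=t$, the $f_i$ also give a basis of the graded vector space $I/\mm I$.
Comparing degrees, we have $|S_i|=n_i+1$ after renumbering. Now
Lemma~\ref{walk} gives $Q\approx P$.
\end{proof}

\section{Numbers of missing faces of polytopes}

From here on we use one more standard fact, which expresses the Cohen--Macaulay
property: in Theorem~\ref{DJ}, $A/I_P$ is a free module over
$B=\Q[\theta_1,\dots,\theta_n]$; see \cite[\S\S4--5]{DJ}. The last assertion
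below is the case of $\beta^{-1,2j}$ in \cite[Proposition 3.8]{CPS}.

\begin{proposition}\label{count}
We have $I_P\cap J=JI_P$, and the products $y_S$, for $S$ a missing face of $P$,
give a basis of $I_M/\mm I_M$. Hence $H^*(M;\Q)$ determines the number of missing
faces of each size.
\end{proposition}

\begin{proof}
By freeness, $A=I_P\oplus C$ for some $B$-submodule $C$. Then
$J=\sum_i\theta_iI_P\oplus\sum_i\theta_iC$, which gives $I_P\cap J=JI_P$. Thus
$I_M\cong I_P/JI_P$ and $I_M/\mm I_M\cong I_P/(x_1,\dots,x_m)I_P$. The minimal
monomial generators $x_S$ of $I_P$ give a basis of the latter space.
\end{proof}

The ring also determines $n$, from its top degree, and then $m=n+\dim H^2(M;\Q)$.

\section{Rigidity of vertex cuts}

Let $\mu(Q)$ be the number of missing faces of $Q$.

\begin{lemma}\label{bound}
A simple $n$-polytope $Q$ with $n+t$ facets has $\mu(Q)\ge t$. If $\mu(Q)=t$ and
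the missing faces are $S_1,\dots,S_t$, then $Q\approx\prod_i\Delta^{|S_i|-1}$.
\end{lemma}

\begin{proof}
If a set $T$ of facets meets every missing face, then the facets outside $T$
have a common point, so $|T|\ge t$. Hence $\mu(Q)\ge t$, and in the case of
equality the missing faces are pairwise disjoint. Apply Lemma~\ref{walk}.
\end{proof}

Let $n\ge2$, and let $K_Q$ be the boundary complex of the dual simplicial
polytope $Q^*$. The missing faces of $Q$ are the minimal non-faces of $K_Q$. For
simple $n$-polytopes we write $Q=Q_1\#Q_2$ if $K_{Q_1}$ and $K_{Q_2}$ intersect
in one maximal simplex $V$ together with its faces, and
$K_Q=(K_{Q_1}\cup K_{Q_2})\setminus\{V\}$. For instance $\Delta^n\#Q_2$ is $Q_2$
with the vertex $V$ cut off. Let $V\sqcup X_i$ be the vertex set of $K_{Q_i}$.
Directly from the definition, the missing faces of $Q_1\#Q_2$ are
\begin{enumerate}
\item[(a)] the set $V$;
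\item[(b)] the pairs with one element in $X_1$ and one in $X_2$;
\item[(c)] the missing faces of $Q_1$ and of $Q_2$ that do not contain $V$.
\end{enumerate}
If $Q_i$ is a simplex, it contributes nothing to (c). Otherwise it contributes
all its missing faces. Indeed, one containing $V$ would have $n+1$ elements, and
its boundary would fill the $(n-1)$-sphere $K_{Q_i}$.

The next lemma is standard. A missing face of size $n$ is also the starting
point of the proof in \cite[\S6]{CPS}.

\begin{lemma}\label{split}
If a simple $n$-polytope $Q$, $n\ge2$, has a missing face $V$ of size $n$, then
$Q=Q_1\#Q_2$ for some simple polytopes $Q_1,Q_2$.
\end{lemma}

\begin{proof}
Regard $V$ as a set of vertices of $Q^*$. For each $v\in V$, the face
$\conv(V\setminus\{v\})$ is cut out by a supporting hyperplane not containing
$v$. Hence $V$ spans a hyperplane $\Pi$, and $\Pi\cap Q^*$ is exactly the simplex
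$\sigma=\conv V$. Since $\sigma$ is not a face, $\Pi$ meets the interior of $Q^*$.
So $\Pi\cap\partial Q^*=\partial\sigma$, which is a subcomplex of $K_Q$, and no
proper face of $Q^*$ has vertices on both sides of $\Pi$. Thus $\Pi$ divides
$Q^*$ into two simplicial polytopes with the common facet $\sigma$. Take their
duals.
\end{proof}

\begin{theorem}
The vertex cut of any product of simplices $P=\prod_{i=1}^t\Delta^{n_i}$ is rigid.
\end{theorem}

\begin{proof}
If $t=1$, then $\vc(P)$ is itself a product of simplices, so let $t\ge2$ and
$n=\dim P$. The blow-up of $\prod_i\CP^{n_i}$ at a fixed point lies over
$\vc(P)=\Delta^n\#P$. By (a)--(c), the $2t+1$ missing faces of $\vc(P)$ have sizes
\begin{equation}\label{sizes}
 n,\quad \underbrace{2,\dots,2}_{t},\quad n_1+1,\dots,n_t+1 .
\end{equation}
Suppose that quasitoric manifolds over $\vc(P)$ and $Q$ have isomorphic
cohomology rings. Then $Q$ is an $n$-polytope with $n+t+1$ facets, and by
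Proposition~\ref{count} its missing faces also have the sizes \eqref{sizes}.
Lemma~\ref{split} gives $Q=Q_1\#Q_2$. Say $Q_1$ and $Q_2$ have $n+a$ and $n+b$
facets, where $1\le a\le b$ and $a+b=t+1$.

If $a\ge2$, then (a)--(c), Lemma~\ref{bound} and the inequality $ab\ge a+b-1=t$
give
\[
 \mu(Q)=1+ab+\mu(Q_1)+\mu(Q_2)\ge 1+t+(a+b)=2t+2,
\]
a contradiction. So $a=1$ and $b=t$, and $Q$ is a vertex cut of $Q_2$. Comparing
(a)--(c) with \eqref{sizes}, we find that $Q_2$ has exactly $t$ missing faces, of
sizes $n_i+1$. By Lemma~\ref{bound}, $Q_2\approx P$, whence $Q\approx\vc(P)$.
\end{proof}

\section{Rigidity of triangle-free polytopes}

Blind and Blind \cite{BB90,BB92} proved that a triangle-free simple $n$-polytope
with at most $2n+2$ facets is combinatorially one of
\begin{equation}\label{list}
 I^n,\quad P_5\times I^{n-2},\quad P_6\times I^{n-2},\quad W\times I^{n-3},\quad
 P_5\times P_5\times I^{n-4}.
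\end{equation}
Here $I^k$ is the $k$-cube, $P_k$ is the $k$-gon, and $W$ is the pentagonal prism
with an edge of one pentagon cut off. The first polytope has $2n$ facets, the
second has $2n+1$, and the others have $2n+2$.

One invariant separates the last three. Call a missing face of size two a
\emph{missing pair}, and call it \emph{isolated} if it meets no other missing
pair. Let $c(P)$ be the number of isolated missing pairs.

\begin{lemma}\label{isolated}
For a quasitoric manifold $M$ over $P$, the ring $H^*(M;\Q)$ determines $c(P)$.
\end{lemma}

\begin{proof}
Let $E$ be the space of quadratic forms in $I_M$. By Proposition~\ref{count}, the
$y_e$ with $e$ a missing pair form a basis of $E$. Let $Z$ be the kernel of the
multiplication $E\otimes R_1\to R_3$, and put
$U=\{\varphi\in E^*:(\varphi\otimes1)Z=0\}$. It suffices to show that
$\dim U=c(P)$.

If $e=\{i,j\}$ and $e'=\{i,k\}$ are distinct missing pairs, then
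$y_e\otimes y_k-y_{e'}\otimes y_j\in Z$. The forms $y_j,y_k$ are linearly
independent because $y_e,y_{e'}$ are. So every $\varphi\in U$ vanishes on $y_e$.

Conversely, let $\sum_e y_e\otimes\ell_e\in Z$, and lift each $\ell_e$ to a linear
form $\tilde\ell_e\in A$. Then $\sum_e x_e\tilde\ell_e\in I_P\cap J=JI_P$, so after
changing the lifts we may assume that $\sum_e x_e\tilde\ell_e=0$. If $e$ is
isolated, no cubic monomial is divisible by both $x_e$ and another $x_{e'}$, and
therefore $\ell_e=0$. Hence $U$ consists of exactly those functionals that vanish
on $y_e$ for every non-isolated $e$.
\end{proof}

\begin{theorem}
A triangle-free simple $n$-polytope $P$ with at most $2n+2$ facets is rigid.
\end{theorem}

\begin{proof}
Each polytope in \eqref{list} comes from a cube by cutting off faces of
codimension two, so an iterated equivariant blow-up of $(\CP^1)^n$ lies over it.

The missing faces of $P_5$ and $P_6$ are pairs, and none is isolated. The same
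holds for $W$. Indeed, label the sides of the prism $1,\dots,5$ cyclically and its
pentagons $u,d$, and let $z$ be the facet that cuts off $F_1\cap F_u$. The missing
faces of $W$ are then
\[
 13,\ 14,\ 24,\ 25,\ 35,\ ud,\ 1u,\ z3,\ z4,\ zd .
\]
So all missing faces of the polytopes \eqref{list} are pairs, and $c$ takes the
values $n$, $n-2$, $n-2$, $n-3$, $n-4$ on them, in that order.

Suppose that quasitoric manifolds over $P$ and $Q$ have isomorphic cohomology
rings. Then $Q$ has the same dimension and number of facets as $P$, and by
Proposition~\ref{count} all its missing faces are pairs. This makes $Q$
triangle-free: the $n+1$ facets that contain an edge of a triangular $2$-face
would meet pairwise, yet have empty intersection. So $Q$ occurs in \eqref{list},
where the number of facets and $c$ together distinguish all the entries. By
Lemma~\ref{isolated}, $Q\approx P$.
\end{proof}

\section{Some variations of the main theorem}

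The proof of Theorem~\ref{main} works over any field. It also works for small
covers with $\mathbb Z/2$ coefficients, whose cohomology rings have the
presentation of Theorem~\ref{DJ} with generators in $H^1$
\cite[Theorem 4.14]{DJ}.

Convexity is not essential either. Let $K$ be a pure $(n-1)$-dimensional
simplicial complex in which every $(n-2)$-simplex lies in at least two maximal
simplices. These are the only properties of the dual complex used in
Lemma~\ref{walk}. Suppose that the Stanley--Reisner ring of $K$ modulo $n$
independent linear forms is isomorphic, as a graded algebra, to $H^*(M;\Q)$ for a
quasitoric manifold $M$ over $\prod_i\Delta^{n_i}$. Then the same proof shows that
$K$ is the join of the $\partial\Delta^{n_i}$, with no assumption that $K$ is
Cohen--Macaulay.

Some hypothesis on $K$ is necessary. For the disjoint union of an edge and a
point we have
\[
 \Q[x_1,x_2,x_3]/(x_1x_3,\ x_2x_3,\ x_1-x_3,\ x_2-x_3)\cong H^*(\CP^1;\Q),
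\]
so two missing faces can collapse to a single relation.

\end{document}
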